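# The Brauer class of the skein algebra at arbitrary roots of 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kauffman bracket skein algebra of a closed surface at a root of 1 is an Azumaya algebra over an open part of a character variety. Its Brauer class is computed for every root of 1, over every field of characteristic 0 containing this root. The class is shown to be a norm residue symbol of the $K_2$-class of the adjoint representation. The classes obtained in this way are exactly the mapping class group invariant classes which vanish on handlebodies. The fields of definition of the corresponding irreducible representations are determined.

## 1 Introduction

Let $\Sigma$ be a closed oriented surface with $g\ge 2$ handles and fundamental group $\pi$. The variety $X$ of $SL_2$-characters of $\pi$ is quantized by the skein algebra [T], which is defined as follows.

**Definition 1.** For an oriented 3-manifold $M$, let $S_q(M)$ be the $\mathbb Z[q^{\pm1}]$-module spanned by isotopy classes of framed links in $M$, modulo the relations
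$$L=qL_0+q^{-1}L_\infty ,\qquad L\sqcup\bigcirc=-(q^2+q^{-2})L .$$
Here $L_0,L_\infty$ are the two smoothings of a crossing. For a surface $P$, stacking of links makes $S_q(P)=S_q(P\times[0,1])$ an algebra. We put $S_q=S_q(\Sigma)$.

Multicurves form a basis of $S_q$, and the algebra is graded by $H_1(\Sigma;\mathbb Z/2)$. Links of degree zero are called *even*. They span a subalgebra $S_q^{ev}$.

Let $\xi$ be a root of 1, let $N$ be the order of $\xi^4$, and let $S_\xi$ be the specialization of $S_q$ over $k=\mathbb Q(\xi)$. There are two cases, for which we use the following notation.

| Case | Order of $\xi$ | $A_\xi$ | $d$ | $\zeta$ |
|---|---|---|---|---|
| I | not divisible by 4 | $S_\xi^{ev}$ | $N^{3g-3}$ | $\xi^{16}$ |
| II | divisible by 4 | $S_\xi$ | $2^gN^{3g-3}$ | $\xi$ |

The group $\Gamma=H^1(\Sigma;\mathbb Z/2)$ acts on $X$, and $Y=X/\Gamma$ is a component of the $PGL_2$-character variety. Call a representation *good* if its three-dimensional adjoint representation is absolutely irreducible. Good characters form open sets $X^\circ$ and $Y^\circ$.

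It is known that $A_\xi$ is an Azumaya algebra of degree $d$ over $Y^\circ$. In case I its pull-back to $X^\circ$ is $S_\xi$. So a point $y\in Y^\circ(E)$ over a field $E\supset k$ defines a central simple $E$-algebra $A_\xi(y)$. The problem is to find its class in $\mathrm{Br}(E)$.

The point $y$ also defines a quaternion algebra $\mathcal Q_y$ and a homomorphism $\rho_y:\pi\to\mathcal Q_y^\times/E^\times$. Conjugation on quaternions of trace zero gives $\pi\to SL_3(E)$.

**Definition 2.** The class $\eta(y)\in K_2(E)=H_2(SL(E))$ is the image of the fundamental class $[\Sigma]\in H_2(\pi)$. Its overall sign depends on conventions and is fixed by (5) below.

Classes of this kind were introduced in [FG]. For a root of unity $z\in E$ of order $n$, let $h_z:K_2(E)\to \mathrm{Br}(E)$ send $\{a,b\}$ to the algebra with generators $u,v$ and relations $u^n=a$, $v^n=b$, $uv=zvu$. One has
$$h_{z^j}=j\,h_z\quad\text{if } j\mid n,\qquad h_z=j\,h_{z^j}\quad\text{if }(j,n)=1. \tag{1}$$

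Ganev, Jordan and Safronov asked for a description of the gerbes defined by quantized character varieties [GJS], and Kinnear obtained such gerbes from an invertible field theory [K]. Recently Yuan computed the class of $S_\xi$ over $\mathbb C(X)$ for $\xi$ of order $2N$ with $N$ odd [Y]. His proof passes to a cover whose degree is a power of 2, so it does not see the 2-primary part of the Brauer group. Peng found the order and the index of the class for simply connected groups, under restrictions on the root of 1 [P].

As far as we know, case II remained open. It contains the roots of 1 of the $SU(2)$ Witten–Reshetikhin–Turaev theory. Moreover, a formula over $\mathbb C(X)$ does not determine the algebras $A_\xi(y)$ over number fields. We prove that
$$[A_\xi(y)]=h_\zeta(\eta(y)) \tag{2}$$
for all roots $\xi$, all fields $E\supset k$ and all $y\in Y^\circ(E)$.

Section 2 collects the known results which are used. Section 3 treats Brauer classes on the representation variety of one handle. In Section 4 we deduce that invariant Brauer classes are detected by a single valuation, and prove (2). Section 5 applies the formula to irreducible representations. Some open questions are listed in the Conclusion, and signs and normalizations are checked in the Appendix.

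## 2 The skein algebra and the character variety

Put $\varepsilon=\xi^{N^2}$, so that $\varepsilon^4=1$. Let $T_N$ be the polynomial with $T_N(x+x^{-1})=x^N+x^{-N}$. Let $\Phi(L)$ be the skein obtained by threading $T_N$ along each component of a link $L$. We use the following known results.

**Proposition 1.** 1) For every compact oriented surface $P$, the map $\Phi$ is an injective homomorphism $S_\varepsilon(P)\to S_\xi(P)$. Changing a crossing between a threaded component and another strand multiplies the skein by $\xi^{2N}=\pm1$ [BW, L].

2) The algebra $S_\xi$ is a domain. Its centre is $\Phi(S_\varepsilon)$ in case I and $\Phi(S_\varepsilon^{ev})$ in case II. It is a finite module of rank $d^2$ over the centre [PS, FKL1, FKL2].

3) The algebra $S_\xi$ is Azumaya over the smooth locus of its centre [GJS, FKL3].

4) There is an injective map $\nu$ from the set of multicurves to a totally ordered lattice $\Lambda$ of rank $6g-6$. Its image generates $\Lambda$, and $\nu(m)>0$ for $m\ne\emptyset$. For any multicurves $m,m'$ there is an integer $s$ such that
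$$mm'=\pm q^s m''+\text{lower terms},\qquad \nu(m'')=\nu(m)+\nu(m'),$$
where the lower terms are multiples of multicurves with smaller $\nu$ [BKL, FKL3].

Reflection of $\Sigma\times[0,1]$ reverses products and inverts $q$. Hence the leading coefficient of $m'm$ is $\pm q^{-s}$. By associativity $s$ is additive in each argument, so there is an integral skew form on $\Lambda$ with
$$mm'=q^{2\langle\nu(m),\nu(m')\rangle}\,m'm+\text{lower terms}. \tag{3}$$
For a nonzero skein $f$ let $\nu(f)$ be the largest degree of a multicurve occurring in $f$. After any specialization of $q$, the function $-\nu$ is a valuation. Also $\nu(\Phi(f))=N\nu(f)$.

Sending a curve $\gamma$ to $-\mathrm{tr}\,\gamma$ identifies $S_{-1}(P)$ with the ring of functions on the character variety of $P$ [CM, PS]. For other $\varepsilon$, the isomorphism $\theta$ of the Appendix gives
$$S_\varepsilon^{ev}\simeq k[Y],\qquad m\mapsto\prod_{\gamma\subset m}(-\varepsilon^2\,\mathrm{tr}\,\gamma), \tag{4}$$
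where $\gamma$ runs over the components of $m$. This map commutes with the mapping class group.

In case I, $\theta$ identifies all of $S_\varepsilon$ with $k[X]$, and $\Phi$ preserves the grading because $N$ is odd. Since $X^\circ\to Y^\circ$ is a $\Gamma$-torsor, $S_\xi$ descends to the Azumaya algebra $S_\xi^{ev}$ on $Y^\circ$.

Let $G=PGL_2$. The commutator $[A,B]=ABA^{-1}B^{-1}$ of two elements of $G$ is well defined in $SL_2$. Put
$$R=\{(A_1,B_1,\dots,A_g,B_g)\in G^{2g}:\ [A_1,B_1]\cdots[A_g,B_g]=1\in SL_2\}.$$
This variety is geometrically irreducible [RBC]. Its good locus $R^\circ$ is smooth and is a $G$-torsor over $Y^\circ$. A product of commutators is a smooth map at every tuple with finite centralizer [G1].

Setting $q=-e^\hbar$ gives a Poisson bracket $\{f,f'\}=\lim_{\hbar\to0}(ff'-f'f)/\hbar$ on $X$ and $Y$. Let $\omega$ be the inverse 2-form, with the convention that $\{z,z'\}=czz'$ corresponds to $c^{-1}d\log z\wedge d\log z'$. It is shown in the Appendix that $d\log\eta=\pm16\,\omega$ at the generic point of $Y$. We choose the sign in Definition 2 so that
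$$d\log\eta=16\,\omega . \tag{5}$$

Two standard facts about a smooth irreducible variety in characteristic 0 are used throughout [CS]. Its Brauer group is the subgroup of the Brauer group of the function field on which all residues along prime divisors vanish. A class on the complement of a smooth divisor $\Delta$ has its residue in $H^1(\Delta,\mathbb Q/\mathbb Z)$.

## 3 The Brauer group of one handle

Let $E$ be a field of characteristic 0 and let $C\in SL_2(E)$ have trace $t\ne\pm2$. Consider
$$\mathcal T_C=\{(A,B)\in G^2:\ [A,B]=C\}.$$
The two Dehn twists of the handle act on $\mathcal T_C$ by
$$(A,B)\mapsto(AB,B),\qquad (A,B)\mapsto(A,BA). \tag{6}$$

**Proposition 2.** There is a homomorphism $c:\mathrm{Br}(\mathcal T_C)\to\mathbb Q/\mathbb Z$ with the following properties.

1) Whether $c(\delta)=0$ does not change under extension of $E$.

2) If $\delta$ is invariant under (6) and $c(\delta)=0$, then $\delta$ comes from $\mathrm{Br}(E)$.

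*Proof.* The element $B$ lies in
$$W=\{B\in G:\ \mathrm{tr}\,CB=\mathrm{tr}\,B\}.$$
This is a projective plane with the conic $\det B=0$ removed. The conic is smooth because $\det(C-1)=2-t\neq0$.

For $B\in W$ the matrices $B$ and $CB$ are not scalar, and they have the same trace and determinant. So the solutions of $AB=CBA$ form the plane spanned by $A_0$ and $A_0B$, where $A_0$ is an invertible solution. The projectivizations of these planes form a $\mathbb P^1$-bundle $\mathcal P\to W$, and $\mathcal T_C$ is the complement in $\mathcal P$ of the divisor $\Delta=\{\det A=0\}$.

A point of $\Delta$ has $A=A_0(B-e)$, where $e$ is the eigenvalue of $B$ on the kernel of $A$. Rescale $B$ so that $e=1$, and put
$$\Pi=\frac{(C-1)(B-1)}{2-t},\qquad\text{that is,}\qquad B=1+(C^{-1}-1)\Pi .$$
The equations $\det(B-1)=0$ and $\mathrm{tr}\,CB=\mathrm{tr}\,B$ become $\det\Pi=0$ and $\mathrm{tr}\,\Pi=1$. They define a smooth affine quadric $U$. The second eigenvalue of $B$ is $\mu=\mathrm{tr}\,C^{-1}\Pi$, and therefore
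$$\Delta\simeq U\setminus\{\mu=0\}.$$

Over $\bar E$ take $C=\mathrm{diag}(\lambda,\lambda^{-1})$. The equations $\mu=0$ and $\mathrm{tr}\,\Pi=1$ fix nonzero values of $\Pi_{11}$ and $\Pi_{22}$. So $\{\mu=0\}$ is the smooth irreducible conic $\Pi_{12}\Pi_{21}=\Pi_{11}\Pi_{22}$. The quadric $U_{\bar E}$ is simply connected. Hence the residue along this conic embeds $H^1(\Delta_{\bar E},\mathbb Q/\mathbb Z)$ in $\mathbb Q/\mathbb Z$.

Let $\chi\in H^1(\Delta,\mathbb Q/\mathbb Z)$ be the residue of $\delta$, and let $c(\delta)$ be the image of $\chi$ over $\bar E$. Property 1) is clear.

Suppose now that $\delta$ is invariant and $c(\delta)=0$. Then $\chi$ comes from $H^1(E,\mathbb Q/\mathbb Z)$. Over $K=E(\Delta)$ we can write $B=\mathrm{diag}(1,\mu)$ in a suitable basis. The generic fibre of $\mathcal T_C\to W$ then consists of the elements $A=A_0\,\mathrm{diag}(\tau,1)$ with $\tau\ne0$, and on it
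$$\delta=\delta_0+\chi\cup(\tau),\qquad\delta_0\in \mathrm{Br}(K).$$
The first twist sends $\tau$ to $\tau/\mu$, so $\chi\cup(\mu)=0$ in $\mathrm{Br}(K)$. Taking the residue along the geometrically integral curve $\{\mu=0\}\subset U$ gives $\chi=0$.

Thus $\delta\in \mathrm{Br}(\mathcal P)=\mathrm{Br}(W)$. Its residue along the projective conic $\det B=0$ is a constant class $\chi'\in H^1(E,\mathbb Q/\mathbb Z)$. The reciprocity law on a general line gives $2\chi'=0$. Since $\mathrm{Br}(\mathbb P^2_E)=\mathrm{Br}(E)$, we get
$$\delta=\beta+\chi'\cup(\det B),\qquad \beta\in \mathrm{Br}(E),$$
where determinants are taken modulo squares. The second twist now gives $\chi'\cup(\det A)=0$. The function $\det A$ has odd order along the geometrically integral divisor $\Delta$, so $\chi'=0$. ∎

## 4 The Brauer class of the skein algebra

Let $P$ be a disc with $g$ holes, and identify $\Sigma$ with the boundary of the handlebody $H=P\times[0,1]\subset\mathbb R^3$. Let $y_H\in Y^\circ$ be the generic point of the set of characters which factor through the free group $\pi_1(H)=F_g$.

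**Definition 3.** For a subfield $k'\subset\mathbb C$, the group $\mathcal B(k')$ consists of the classes in $\mathrm{Br}(Y^\circ_{k'})$ which are invariant under the mapping class group and vanish at $y_H$.

Every epimorphism $\pi\to F_g$ is induced by a handlebody with boundary $\Sigma$ [Z]. So a class in $\mathcal B(k')$ vanishes at the generic representation factoring through any such epimorphism.

**Proposition 3.** The map $\mathcal B(k')\to\mathcal B(\mathbb C)$ is injective, and $\mathcal B(\mathbb C)$ is isomorphic to a subgroup of $\mathbb Q/\mathbb Z$.

*Proof.* Forgetting the first handle gives a map $R\to G^{2g-2}$. Its generic fibre is $\mathcal T_C$, with
$$E=k'(G^{2g-2}),\qquad C=([A_2,B_2]\cdots[A_g,B_g])^{-1}.$$
This fibre lies in $R^\circ$. The pull-back of $\delta\in\mathcal B(k')$ to it is invariant under (6). By Proposition 2.1 it is enough to show that $c(\delta)=0$ implies $\delta=0$.

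If $c(\delta)=0$, the pull-back is a constant $\beta\in \mathrm{Br}(E)$ by Proposition 2.2. We first show that $\beta=0$.

For $g=2$ evaluate $\delta$ at the $E$-point $(A_1,B_1)=(B_2,A_2)$ of $\mathcal T_C$. It is the generic representation factoring through an epimorphism $\pi\to F_2$, so $\beta=0$.

Let $g\ge3$, and let $D$ be a prime divisor of $G^{2g-2}$. A tuple in $G^n$ which is not good lies in a Borel subgroup or in the normalizer of a torus. Such tuples form a set of dimension at most $2n+1$. Hence the generic point of $D$ is good. The map $C$ is smooth there, so $C\neq\pm1$ over $k'(D)$.

Over this field choose an invertible $B$ with $\mathrm{tr}\,CB=\mathrm{tr}\,B$ such that $B$ and $CB$ are not scalar. These matrices are conjugate, so $[A,B]=C$ for some $A$. The matrices $A,B$ do not commute, and hence the commutator map is smooth at $(A,B)$.

By Hensel's lemma, $R^\circ\to G^{2g-2}$ has a section over the henselization of the local ring of $D$. Evaluating $\delta$ on this section shows that $\beta$ has no residue along $D$. Thus $\beta\in \mathrm{Br}(G^{2g-2})$, and $\beta$ and $\delta$ have the same pull-back to $R^\circ$.

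**Lemma 1.** A class in $\mathrm{Br}(G^n)$, $n\geq 2$, is zero if it vanishes on every subgroup $G^2$ obtained by setting all but two coordinates equal to 1.

Indeed, the unit of $G$ splits the étale cohomology complex of $G_{\bar{k'}}$ with finite coefficients into the constants and a part concentrated in degrees $\ge1$. By the Künneth formula, $H^2(G^n,\mu_r)$ is a sum of pull-backs from products of two factors. The same then holds for $\mathrm{Br}(G^n)$. By inclusion and exclusion, such a sum is determined by its restrictions to these subgroups.

For every epimorphism $\pi\to F_g$, the class $\beta$ vanishes on the corresponding variety $G^g\to R\to G^{2g-2}$. Each subgroup in Lemma 1 factors through one of these maps:

- If the two coordinates belong to different handles, kill one generator in each handle while keeping the two given ones.
- If they are $A_i,B_i$, put $A_1=B_i$, $B_1=A_i$ and $A_j=1$ for $j\ne1,i$.

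So $\beta=0$.

It follows that $\delta$ vanishes over $k'(R)$. This field is purely transcendental over the function field of the conic of the generic quaternion algebra $\mathcal Q$. By Witt's theorem, $\delta=0$ or $\delta=[\mathcal Q]$.

Finally, $\mathcal Q$ is not split at $y_H$. The good characters of $F_g$ form a smooth variety, and $g$ general elements of a quaternion division algebra over $\mathbb C(a,b)$ give a point of it at which $\mathcal Q$ is not split. Hence $\delta=0$. ∎

We next show that Proposition 3 applies to both sides of (2).

**Proposition 4.** 1) There is a class $h_\zeta(\eta)\in\mathcal B(k)$ whose value at every point $y$ is $h_\zeta(\eta(y))$. The same holds over $\mathbb C$ with any root of 1 in place of $\zeta$.

2) The class $[A_\xi]$ belongs to $\mathcal B(k)$.

*Proof.* 1) Over a local ring $\mathcal O$ of $Y^\circ$ the adjoint representation takes values in $SL_3(\mathcal O)$, so $\eta$ is defined in $K_2(\mathcal O)$. This group is generated by symbols of units [DS]. Hence the generic class $h_\zeta(\eta)$ extends to $Y^\circ$ and has the stated values. It is invariant because mapping classes preserve $[\Sigma]$. It vanishes at $y_H$ because $H_2(F_g)=0$.

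2) Invariance follows from the equivariance of $\Phi$ and of (4). To see that $A_\xi(y_H)$ is split, it is enough to find a nonzero module of dimension at most $d$.

The algebra $S_\xi$ acts on $S_\xi(H)=S_\xi(P)$ by inserting links in a collar of the boundary. Denote this action by a dot and the product of $S_\xi(P)$ by $*$. Let $V=S_\xi(P)$ in case II, and let $V$ be the even part of $S_\xi(P)$ in case I. Then $V$ is an $A_\xi$-module.

Let $x$ be an even link in the collar and $v$ a link in the rest of $H$. Their linking number in $\mathbb R^3$ is even, so an even number of crossing changes moves $x$ above $v$. By Proposition 1.1,
$$\Phi(x)\cdot v=\Phi(x\cdot\emptyset)*v . \tag{7}$$
By the isomorphism $\theta$, an element $x\in S_\varepsilon^{ev}=k[Y]$ satisfies $x\cdot\emptyset=0$ exactly when it lies in the prime ideal $I$ of $y_H$. So $V$ is a module over $Z_H=k[Y]/I$. Since $\Phi$ is injective, $\emptyset$ is not a torsion element. It remains to show that the rank of $V$ over $Z_H$ is at most $d$.

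Take an ideal triangulation of the interior of $P$. It has $3g-3$ edges. Intersection numbers with the edges identify the multicurves of $P$ with the points of a lattice lying in a polyhedral cone of full dimension. The even multicurves are those whose coordinates are all even, and these points lie in a sublattice of index $2^g$.

Let the weight of a multicurve be the sum of its coordinates. Let $V_n\subset V$ be spanned by the multicurves of weight at most $n$, and let $e(n)$ be the number of even ones. For some $a>0$,
$$e(n)\sim a\,n^{3g-3},\qquad \dim V_{Nn}\sim d\,a\,n^{3g-3}.$$

Suppose that $v_1,\dots,v_r\in V_s$ are independent over $Z_H$. An even multicurve $m\subset P\times\{1\}$ is also even in $\Sigma$. By (7), the elements $\Phi(m)*v_i$, with $m$ even of weight at most $n$, are linearly independent over $k$. They lie in $V_{Nn+s}$. Thus $r\,e(n)\le\dim V_{Nn+s}$, and letting $n\to\infty$ gives $r\le d$. ∎

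**Remark 1.** In case I the fibres of the handlebody module at irreducible complex characters were determined in [FKL3].

We now compare the two classes at the valuation $-\nu$. The grading of $S_q$ gives a surjection $\Lambda\to H_1(\Sigma;\mathbb Z/2)$. Its kernel $\Lambda_0$ is generated by the degrees of even multicurves, so it is the value group of $F=\mathbb C(Y)$. The residue field is $\mathbb C$. Let $F^h$ be the henselization.

We need two facts from valuation theory [TW].

(a) For $z$ of order $n$, the image of $h_z\{a,b\}$ in $\mathrm{Br}(F^h)$ depends only on $\nu(a)\wedge\nu(b)$. This gives an injective map $\wedge^2\Lambda_0/n\to \mathrm{Br}(F^h)$, again denoted by $h_z$.

(b) Suppose that the valuation extends to a central division $F$-algebra $\mathcal D$. The leading terms of commutators define a nondegenerate pairing on the value group of $\mathcal D$ modulo that of $F$. For any symplectic basis of this finite group, $\mathcal D\otimes F^h$ is the tensor product of symbol algebras whose generators have the given values and commutators.

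**Proposition 5.** 1) The classes $[A_\xi]$ and $h_\zeta(\eta)$ have the same image in $\mathrm{Br}(F^h)$.

2) The map $\mathcal B(\mathbb C)\to \mathrm{Br}(F^h)$ is injective.

*Proof.* Choose a basis $e_i,f_i$ of $\Lambda$, $1\le i\le 3g-3$, in which the skew form is block diagonal with $\langle e_i,f_i\rangle=d_i\ge0$.

**Lemma 2.** After reordering, $d_i=1$ for $i\le g$ and $d_i=2$ for $i>g$. The lattice $\Lambda_0$ has the basis
$$e_i'=2e_i,\ f_i'=2f_i\quad(i\le g),\qquad e_i'=e_i,\ f_i'=f_i\quad(i>g).$$

To prove it, take a root $\xi'$ of order $4n$ and apply (b) to the division algebra of fractions of $S_{\xi'}\otimes\mathbb C$. Its value group is $\Lambda$, and that of its centre is $n\Lambda_0$. By (3),
$$\{v\in\Lambda:\ \langle v,\Lambda\rangle\subset2n\mathbb Z\}=n\Lambda_0\qquad\text{for all } n .$$
For $n=1$ this shows that exactly $g$ of the $d_i$ are odd, since $\Lambda_0$ has index $2^{2g}$. Comparing an arbitrary $n$ with $n=1$ gives $\gcd(2n,d_i)=\gcd(2,d_i)$. So $d_i\in\{1,2\}$, and the Lemma follows.

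Put
$$\Theta=2\sum_{i\le g}e_i'\wedge f_i'+4\sum_{i>g}e_i'\wedge f_i' .$$
We compute the image of $[A_\xi]$ by (b), remembering that $\Phi$ multiplies degrees by $N$.

In case II the generators have degrees $e_i,f_i$. Their commutators are $\xi^2$, of order $2N$, for $i\le g$, and $\xi^4$, of order $N$, for $i>g$. By (1) the image is
$$\sum_{i\le g}h_{\xi^2}(e_i'\wedge f_i')+\sum_{i>g}h_{\xi^4}(e_i'\wedge f_i')=h_\xi(\Theta).$$
In case I the generators have degrees $e_i',f_i'$. Their commutators are $\xi^8$ and $\xi^4$ respectively, both of odd order $N$. The image is
$$\sum_{i\le g}h_{\xi^8}(e_i'\wedge f_i')+\sum_{i>g}h_{\xi^4}(e_i'\wedge f_i')=h_{\xi^{16}}(\Theta).$$
In both cases it equals $h_\zeta(\Theta)$. The first statement now follows from the next lemma.

**Lemma 3.** The map $K_2(F)\to\wedge^2\Lambda_0$, $\{a,b\}\mapsto\nu(a)\wedge\nu(b)$, sends $\eta$ to $\Theta$.

Let $\mathcal O_\nu$ be the valuation ring of $F$. Differentiating (3) at $q=-1$ shows that $\{f,f'\}/ff'$ lies in $\mathcal O_\nu$ and has residue $2\langle\nu(f),\nu(f')\rangle$. This holds for nonzero $f,f'\in\mathbb C[Y]$, and hence for all $f,f'\in F^\times$. It is the residual bracket of [MSi].

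Choose $z_1,\dots,z_{6g-6}\in F$ whose degrees form the basis $e_i',f_i'$. They are a transcendence basis. The matrix $M_{jl}=\{z_j,z_l\}/z_jz_l$ reduces to a block diagonal matrix, with entries $8$ for $i\le g$ and $4$ for $i>g$. So $M$ is invertible over $\mathcal O_\nu$.

Write $d\log f=\sum c_j\,d\log z_j$. Then $\{f,z_l\}/fz_l=\sum_j c_jM_{jl}$. Hence the $c_j$ lie in $\mathcal O_\nu$ and reduce to the coordinates of $\nu(f)$. The image of $\eta$ is therefore obtained by reducing the coefficients of $d\log\eta$. By (5) these reduce to $16/8=2$ and $16/4=4$, which proves the Lemma.

For the second statement recall that $\mathcal B(\mathbb C)\subset\mathbb Q/\mathbb Z$. It is enough to find, for each prime $p$, an element killed by $p$ with nonzero image in $\mathrm{Br}(F^h)$. For odd $p$ take $h_z(\eta)$ with $z$ of order $p$. Its image $h_z(\Theta)$ is nonzero.

Let $p=2$. A class $\gamma\in H_1(\Sigma;\mathbb Z/2)$ is a character of $\Gamma$, so it defines an étale double cover $u(\gamma)$ of $Y^\circ$. If $\gamma$ is represented by a simple curve, the class of this cover in $F^\times/F^{\times2}$ is $(\mathrm{tr}\,\gamma)^2$, of degree $2\nu(\gamma)$. For a standard basis of curves $a_i,b_i$ consider the sum of quaternion classes
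$$\sigma=\sum_{i=1}^g u(a_i)\cup u(b_i).$$
Over $\mathbb C$ the quaternion symbol is alternating, so $\sigma$ is invariant. Taking the $a_i$ to be meridians of $H$ shows that it vanishes at $y_H$. The degrees $2\nu(a_i),2\nu(b_i)$ are independent in $\Lambda_0/2\Lambda_0$. Hence $\sigma$ has nonzero image by (a). ∎

We can now prove the main result.

**Proposition 6.** 1) For every root of unity $\xi$ one has $[A_\xi]=h_\zeta(\eta)$ in $\mathrm{Br}(Y^\circ_k)$. In particular, (2) holds at every point over every field $E\supset k$.

2) The order of this class, over $k$ and over $\mathbb C$, is the order of $\xi^2$.

3) The map $\xi^2\mapsto[A_\xi]$ is a bijection from the set of all roots of 1 onto $\mathcal B(\mathbb C)$, and $\mathcal B(\mathbb C)\simeq\mathbb Q/\mathbb Z$.

*Proof.* The difference of the two classes lies in $\mathcal B(k)$ by Proposition 4. It vanishes in $\mathrm{Br}(F^h)$ by Proposition 5.1. It is therefore zero by Propositions 3 and 5.2.

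The bivector $\Theta/2$ is primitive. The image of $[A_\xi]$ in $\mathrm{Br}(F^h)$ is $h_{\xi^2}(\Theta/2)$ in case II and $h_{\xi^8}(\Theta/2)$ in case I. This gives 2).

By (1), the $\varphi(n)$ values of $\xi^2$ of order $n$ give $\varphi(n)$ different classes of order $n$. A subgroup of $\mathbb Q/\mathbb Z$ has no other elements of this order, which gives 3). ∎

**Remark 2.** Over $\mathbb C$, case I of Proposition 6.1 is the theorem of Yuan [Y]. He uses the root $\xi^4$ and the class of the two-dimensional representation, which is $\eta/4$ after inverting 2. The two normalizations agree by (1).

## 5 Irreducible representations of the skein algebra

Let $y\in Y^\circ(\mathbb C)$, and let $V_y$ be the irreducible $A_\xi$-module with central character $y$. It has dimension $d$. We say that $V_y$ is defined over a field $E$, $k\subset E\subset\mathbb C$, if in some basis $A_\xi$ acts by matrices over $E$. Such a field must contain $k(y)$. Let $n$ be the order of $\zeta$.

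**Proposition 7.** Let $k(y)\subset E\subset\mathbb C$.

1) The module $V_y$ is defined over $E$ if and only if $\eta(y)\in nK_2(E)$.

2) Suppose that $\Sigma$ bounds a compact oriented 3-manifold $M$ and that $\rho_y$ extends to $\pi_1(M)\to\mathcal Q_y^\times/E^\times$. Then $V_y$ is defined over $E$.

3) If $E$ is a number field, the Schur index of $V_y$ over $E$ divides the order of $\xi^2$, whatever the genus. If moreover the adjoint traces of $\rho_y$ are algebraic integers, then $A_\xi(y)$ is split at all finite places not dividing $n$.

In case I the same statements hold for the irreducible $S_\xi$-module over a point of $X^\circ(E)$.

*Proof.* The module is defined over $E$ exactly when $A_\xi(y)$ is split over $E$. By the Merkurjev–Suslin theorem [MS], the kernel of $h_\zeta$ is $nK_2(E)$. So 1) follows from (2).

In 2) the class $[\Sigma]$ vanishes in $H_2(M)$, and hence $\eta(y)=0$.

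Over a number field the index of a Brauer class equals its order, so the bound in 3) follows from Proposition 6.2. If the traces are integral, the absolutely irreducible adjoint representation preserves a lattice at each finite place $v$. Then $\eta(y)$ comes from $K_2(\mathcal O_v)$ and is a sum of symbols of units. The corresponding symbol algebras split when $v\nmid n$.

In case I the fibre of $S_\xi$ at a point of $X^\circ(E)$ is the fibre of $A_\xi$ at its image. ∎

## 6 Conclusion

Formula (2) determines the Brauer class of the skein algebra of a closed surface at all roots of 1 and all good characters in characteristic 0. It says nothing about the singular points of the centre, and we have not considered fields of positive characteristic.

The generic division algebra has degree $d$, and its exponent is the order of $\xi^2$. Over $F^h$ it is a tensor product of $3g-3$ symbol algebras. We do not know whether it has such a decomposition over $F$.

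For groups of higher rank at roots of even order, the centre is expected to involve the Langlands dual group [GJS, K]. It would be interesting to know whether invariance and vanishing on handlebodies characterize the Brauer classes there as well.

## Appendix

**Fourth roots of 1.** The following change of variables goes back to [B, S, M]. Draw a framed link $L\subset\mathbb R^3$ with the blackboard framing. Suppose that a complete smoothing has $a$ smoothings of type $0$, $b$ smoothings of type $\infty$ and $s$ circles. The residue
$$\kappa(L)=a-b+2s \pmod 4$$
does not depend on the smoothing. The oriented smoothing shows that $\kappa(L)=2|L|-\mathrm{wr}(L)$. Here $|L|$ is the number of components and $\mathrm{wr}(L)$ is the sum of the entries of the linking matrix. Thus
$$\kappa(L_0)=\kappa(L)-1,\qquad \kappa(L_\infty)=\kappa(L)+1,\qquad \kappa(L\sqcup\bigcirc)=\kappa(L)+2,$$
$$\kappa(L\cup L')=\kappa(L)+\kappa(L')+2\,\mathrm{lk}(L,L').$$

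By the first line, $\theta(L)=(-\varepsilon)^{\kappa(L)}L$ is an isomorphism $S_\varepsilon(M)\to S_{-1}(M)$ for every $M\subset\mathbb R^3$, compatible with inclusions. By the second line it is multiplicative on even links in $\Sigma\times[0,1]$, and on all links if $\varepsilon=\pm1$.

An even multicurve $m$ on $\Sigma$ has homology class divisible by 2. Its writhe is the value of the Seifert form on this class, so it is divisible by 4. Hence $\theta(m)=\varepsilon^{2|m|}m$, which gives (4).

**The form $d\log\eta$.** This comparison is also made in [Y]. The cocycle
$$(x,x')\mapsto\mathrm{Tr}(x^{-1}dx\wedge dx'\,x'^{-1})$$
defines a map $H_2(SL(F))\to\Omega^2_{F/\mathbb C}$. Up to sign, the symbol $\{a,b\}$ is the cycle $(x|x')-(x'|x)$ with $x=\mathrm{diag}(a,a^{-1},1)$ and $x'=\mathrm{diag}(b,1,b^{-1})$. Its image is $2\,d\log a\wedge d\log b$, so the map equals $\pm2\,d\log$.

The cocycle is the cup square of $x\mapsto dx\,x^{-1}$. Its value on $[\Sigma]$ is therefore twice Goldman's form [G1] for the trace form of the adjoint representation. On $\mathfrak{sl}_2$ this trace form is $4\,\mathrm{tr}$. So $d\log\eta=\pm4\,\omega_G$, where $\omega_G$ is Goldman's form for $\mathrm{tr}$.

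The bracket of $\omega_G$ is [G2]
$$\{\mathrm{tr}\,\alpha,\mathrm{tr}\,\beta\}_G=\tfrac12\sum_{p\in\alpha\cap\beta}\mathrm{sign}(p)\,\bigl(\mathrm{tr}\,\alpha_p\beta_p-\mathrm{tr}\,\alpha_p\beta_p^{-1}\bigr).$$
Since $q-q^{-1}=-2\hbar+O(\hbar^2)$, the skein relation gives the same sum with coefficient $\pm2$ [T, BFK]. Hence $\omega_G=\pm4\,\omega$ and $d\log\eta=\pm16\,\omega$.

**The Azumaya property in case II.** The part of Proposition 1.3 used above can also be checked by the method of [GJS]. The family $S_q$ makes $S_\xi\otimes\mathbb C$ a Poisson order over $\mathbb C[Y]$, so its fibres are isomorphic along symplectic leaves [BG]. By (3) and Lemma 2, whose proof does not use Proposition 1.3, the induced bracket is generically nondegenerate.

This bracket is invariant under the mapping class group. The ratio of its Pfaffian to that of Goldman's bracket is a nonzero invariant function on $Y^\circ$, which is constant by the ergodicity theorem [G3]. So $Y^\circ$ lies in one leaf, and all fibres over it are matrix algebras.
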